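# Global Well-Posedness of the Defocusing Cubic Schrödinger Equation on $\mathbb T^3$ in $H^s$, $s>2/3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the defocusing cubic Schrödinger equation on the three-dimensional torus is globally well-posed for arbitrary data in $H^s$, $s>2/3$, and that the $H^s$ norm grows at most polynomially. The main step is a long time estimate for the product of a high frequency free wave and the low frequency part of the solution. It combines Strichartz estimates on thin slabs of lattice points with a directional interaction Morawetz inequality. Waves that travel close to a rational direction of small height are treated separately.

## 1 Introduction

This paper concerns the Cauchy problem
$$
i\partial_tu+\Delta u=F(u):=|u|^2u\quad\text{in }\mathbb R\times\mathbb T^3,\qquad u|_{t=0}=u_0, \tag{1.1}
$$
where $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ and $u$ is complex valued.

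Bourgain [1] proved that (1.1) is locally well-posed in $H^s$ for $s>1/2$, with a lifespan depending only on $\|u_0\|_{H^s}$. Conservation of mass and energy makes the solutions global for $s\ge1$. The basic question is how far below the energy space this remains true.

On $\mathbb R^3$, Bourgain's splitting into high and low frequencies [2] gave $s>11/13$. Colliander, Keel, Staffilani, Takaoka and Tao obtained $s>5/6$ with the $I$-method [7], and $s>4/5$ with the interaction Morawetz estimate [8]. The full range $s>1/2$ was reached by Dodson [10] for radial data and recently by Su and Zhao [18] in general.

The last three results use dispersion over long times, which is absent on a compact manifold. Zhao and Zheng [19] obtained $s>5/6$ on three-dimensional products $\mathbb R^m\times\mathbb T^n$, and we know of no lower published exponent for $\mathbb T^3$. For other compact manifolds see Hani [13] and Chen, Song and Zheng [6]. Song and Zhang [17] treat (1.1) under an a priori bound on the critical norm.

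Our result is the following.

**Theorem 1.1.** *Let $2/3<s<1$ and $u_0\in H^s(\mathbb T^3)$. Then the local solution of (1.1) extends to a global solution $u\in C(\mathbb R;H^s)$, and*
$$
\|u(t)\|_{H^s}\le C(s,\|u_0\|_{H^s})\,(1+|t|)^{\frac{9(1-s)}{6s-4}} .
$$

Uniqueness and continuous dependence are those of the local theory. The range $1/2<s\le2/3$ remains open.

The proof has three steps. Let $N$ be a large frequency, so that the part of $u$ below $N$ has energy $O(N^{2-2s})$.

*Step 1.* We control the high frequencies on intervals of length $N^{-1/3}$. The low frequencies act on them as a large potential which varies slowly in time. Hence a wave of frequency $\xi$ is only coupled to waves in a thin slab orthogonal to $\xi$. This coupling is weak unless $\xi$ lies in one of a few narrow tubes around rational lines. Inside the tubes we accept a loss, which their narrowness later repays.

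*Step 2.* A directional Morawetz inequality bounds the Fourier coefficients of the low frequency density along lines. Step 1 needs this bound, and in turn controls its error term.

*Step 3.* We show that a corrected $I$-energy is almost conserved.

Several ingredients are borrowed.

- Improving an $L^2_tL^\infty_x$ estimate by localizing to small frequency cubes is due to Klainerman and Tataru [15].
- Orthogonality of slabs through the time frequency is due to Herr, Tataru and Tzvetkov [14].
- The use of Euclidean dispersion over short times is due to Burq, Gérard and Tzvetkov [5].
- Step 2 is a periodic version of an identity of Planchon and Vega [16].
- The induction on frequency follows [10, 18], and the use of correction terms follows [9].

Section 2 collects notation and known estimates. Section 3 carries out Step 1, assuming the key Lemma 3.1. Sections 4 and 5 contain Steps 2 and 3. Theorem 1.1 is proved in Section 6, and Lemma 3.1 in Section 7.

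## 2 Preliminaries

Let $\chi$ be a smooth radial cutoff, equal to $1$ on $|\xi|\le1$ and supported in $|\xi|\le2$. For dyadic $K\ge1$ put $P_{\le K}=\chi(D/K)$. Put $P_1=P_{\le1}$, $P_K=P_{\le K}-P_{\le K/2}$ for $K\ge2$, and $u_K=P_Ku$. A *free wave* is a function $\varphi=e^{it\Delta}\varphi_0$. We write $L^p(I)$ for $L^p(I\times\mathbb T^3)$. Time intervals have length $O(1)$, except in Section 6.

We use the spaces $U^p(I)$ and $V^2(I)$ of [12, 14]. The atoms of $U^p$ are the functions $\sum_j1_{I_j}e^{it\Delta}\varphi_j$, with disjoint intervals $I_j$ and $\sum\|\varphi_j\|_2^p=1$. The norm of $V^2$ is given by
$$
\|w\|_{V^2(I)}^2=\sup_{t\in I}\|w(t)\|_2^2+\sup_{t_0<t_1<\cdots}\sum_j\|e^{-it_j\Delta}w(t_j)-e^{-it_{j-1}\Delta}w(t_{j-1})\|_2^2 .
$$
Translations and bounded Fourier multipliers are bounded on these spaces. The following facts are from [12]. They also hold for functions with a prescribed Fourier support.

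* **(V1)** $U^2\subset V^2\subset U^p$ for $p>2$. Linear $L^p(I)$ estimates for free waves extend to $U^p$. Weighted or bilinear $L^2(I)$ estimates extend to $U^2$.
* **(V2)** If $(i\partial_t+\Delta)w=G$ and $t_0\in I$, then
$$\|w\|_{V^2}\lesssim\|w(t_0)\|_2+\sup_{\|\varphi\|_{U^2}\le1}\Big|\int_I\!\int G\bar\varphi\Big|.$$
* **(V3)** If a linear map has norm at most $C_1$ on $U^2$ and at most $C_2$ on $L^\infty_tL^2_x$, then its norm on $V^2$ is $\lesssim C_1\log(2+C_2/C_1)$.

**Proposition 2.1.** *Let $w_K,w'_L$ have the Fourier supports of $P_K,P_L$, with $L\le K$. For every $\varepsilon>0$,*
$$
\|w_K\|_{L^{10/3}(I)}\lesssim K^\varepsilon\|w_K\|_{V^2}, \tag{2.1}
$$
$$
\|w_Kw'_L\|_{L^2(I)}^2\lesssim L^\varepsilon\Big(1+\frac{L^2}K\Big)\|w_K\|_{V^2}^2\|w_L'\|_{V^2}^2. \tag{2.2}
$$

For free waves, (2.1) is due to Bourgain and Demeter [3], and (2.2) to Fan, Staffilani, Wang and Wilson [11, Theorem 1.1]. They pass to $V^2$ by (V1), (V3) and Bernstein's inequality for $w_L'$. The constant in (2.2) is always $\lesssim L^{1+\varepsilon}$.

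**Lemma 2.2.** *(a) If the frequencies of a free wave $\varphi$ lie in a plane and have diameter $\lesssim L$, then $\|\varphi\|_{L^4(I)}\lesssim L^\varepsilon\|\varphi_0\|_2$.*

*(b) Suppose $w,w'$ have frequencies $|\xi|\lesssim L$, and those of $w$ lie within distance $r\ge1$ of a line. Then*
$$\|ww'\|_{L^2(I)}^2\lesssim L^\varepsilon r\,\|w\|_{V^2}^2\|w'\|_{V^2}^2 .$$

**Proof.** Let $\varphi$ have frequencies in $S$. By Cauchy–Schwarz, $\|\varphi\|_{L^4}^4/\|\varphi_0\|_2^4$ is bounded by a constant times the largest number of $\xi\in S$ on a sphere $|2\xi-p|=\varrho$ with $p\in S+S$. A plane section of a sphere centred at $0$ of radius $\lesssim L$ contains $O(L^\varepsilon)$ lattice points, by the divisor bound; see [4]. This gives (a) after a Galilean transformation.

If $S$ lies in a tube of radius $r$, so does the centre $p/2$. The sphere then meets the tube inside two balls of radius $O(r)$, whose lattice points lie on $O(r)$ coordinate planes. Hence $\|\varphi\|_{L^4}^4\lesssim L^\varepsilon r\|\varphi_0\|_2^4$.

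To prove (b) for free waves, split the frequencies of $w'$ into tubes of width $r$ parallel to the given line. The resulting products are almost orthogonal, and we estimate each in $L^4\times L^4$. Then apply (V1) and (V3). $\square$

**Parameters.** Fix $s\in(2/3,1)$ and put $\delta=2s-\frac43\in(0,\frac23)$. For a large dyadic number $N$ let
$$
A=N^{1/3},\quad \eta=N^{-\delta},\quad E=N^{2-2s}=\eta A^2,\quad Q=\eta^{-1/100},\quad R=A^{1/3},\quad r=AR .
$$
Then $R^{-1}\le\eta^{1/6}$ and $Rr^{1/2}=A$.

Let $m(\xi)=m_1(\xi/N)$ be smooth, radial and nonincreasing. It equals $1$ for $|\xi|\le N$ and $(N/|\xi|)^{1-s}$ for $|\xi|\ge2N$. Put
$$
m_K=\min\{1,(N/K)^{1-s}\},\qquad a_K=\frac{E^{1/2}}{Km_K},\qquad \gamma_K=\min\{1,K/N\}.
$$

From now on $u$ is a smooth solution of (1.1), and
$$
v=P_{\le N}u,\qquad\rho=|v|^2,\qquad G=P_{\le N}F(u)-F(v).
$$
Thus $(i\partial_t+\Delta)v=F(v)+G$. In Sections 3, 4, 5 and 7 we work on an interval $J$ such that
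$$
|J|\le A^{-1},\qquad \|u(t)\|_2\le M,\qquad\|\nabla m(D)u(t)\|_2^2+\|v(t)\|_4^4\le ME\quad(t\in J). \tag{2.3}
$$

The letter $c$ denotes a small positive constant independent of $N$. Implicit constants may depend on $s$, $M$ and $c$, and $N$ is large in terms of them. We write $X\lessapprox Y$ if $X\lesssim_\varepsilon N^\varepsilon Y$ for every $\varepsilon>0$.

By (2.3) and the Bernstein and Sobolev inequalities,
$$
\begin{gathered}
\|u_K\|_2\lesssim a_K,\qquad\|u_K\|_\infty\lesssim (EK)^{1/2}m_K^{-1},\qquad \|v\|_{H^1}\lesssim E^{1/2},\\
\|u-P_{\le K}u\|_2\lesssim E^{1/2}/N,\qquad\|u-P_{\le K}u\|_3\lesssim(E/N)^{1/2}\qquad(K\gtrsim N).
\end{gathered}\tag{2.4}
$$
With $u^{lo}=P_{\le N/8}u$ we have
$$G=P_{\le N}\big(F(u)-F(u^{lo})\big)-\big(F(v)-F(u^{lo})\big).$$
So $G$ is a sum of a term of size $E^{3/2}/N$ in $L^{6/5}$ and a term of size $(E/N)^{3/2}$ in $L^1$. Since $\|v\|_6\lesssim E^{1/2}$ and $\|v\|_\infty\lesssim(EN)^{1/2}$,
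$$
\|\bar vG\|_1\lesssim E^2/N\le E^{1/2}. \tag{2.5}
$$
Finally, with $j=\operatorname{Im}(\bar v\nabla v)$,
$$
\begin{aligned}
\partial_t\rho&=-2\operatorname{div}j+2\operatorname{Im}(\bar vG),\\
\partial_tj_k&=-2\partial_l\operatorname{Re}(\partial_k\bar v\,\partial_lv)+\tfrac12\partial_k(\Delta\rho-\rho^2)+\operatorname{Re}(\bar G\partial_kv-\bar v\partial_kG).
\end{aligned}\tag{2.6}
$$

## 3 Long time estimates for the high frequency part

Define
$$
\mathcal M(J)=\sup_{e\in S^2}\int_J\ \sum_{\operatorname{dist}(k,\mathbb Re)\le1}(k\cdot e)^2|\hat\rho(t,k)|^2\,dt .
$$
In this section we also assume
$$
\mathcal M(J)\le QE^{1/2}. \tag{3.1}
$$
Section 4 will show that this follows from (2.3).

Let $\Sigma$ be a planar rectangle centred at $0$, with sides $O(\lambda)$ and $O(\lambda\theta)$, where $\theta\le1$. Its part $|k|\sim\lambda$ is covered by $O(1+\lambda\theta)$ unit tubes around lines through $0$. Therefore
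$$
\int_J\sum_{k\in\Sigma,\ 2\le|k|\sim\lambda}|\hat\rho(t,k)|^2dt\lesssim\Big(\frac1{\lambda^2}+\frac\theta\lambda\Big)QE^{1/2}. \tag{3.2}
$$
Take $\theta=1$ and sum over $\lambda$ and over the $O(Q^3)$ vectors $n\in\mathbb Z^3$ with $0<|n|\le Q$. It follows that $J$ can be partitioned into $O(R)$ intervals $I$ with
$$
|I|\le\frac1{AR},\qquad\sum_{0<|n|\le Q}\ \sum_{k\perp n,\ 2\le|k|\le N}|k|\int_I|\hat\rho(t,k)|^2dt\lessapprox\frac{Q^4E^{1/2}}R. \tag{3.3}
$$
An interval is called *short* if it is contained in a member of this partition.

Put
$$
d(\xi)=\min_{n\in\mathbb Z^3,\ 0<|n|\le Q}\operatorname{dist}(\xi,\mathbb Rn),
$$
and let $\Pi_\varrho$ be the sharp Fourier projection onto $\{d\ge\varrho\}$. The function $d$ is even and $1$-Lipschitz.

The following key estimate is proved in Section 7.

**Lemma 3.1.** *Assume (2.3) and (3.1). Let $K\ge cA^2$, and let $I\subset J$ be an interval with $|I|\le\gamma_K/(cA)$. Let $\varphi$ be a free wave with $\|\varphi_0\|_2=1$ and frequencies $|\xi|\sim K$.*

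*(a) If $\eta^{1/4}A\le\mu\le N$, then*
$$
\|u_\mu\varphi\|_{L^2(I)}^2\lessapprox\frac E{\mu^2}+\frac EK+|I|\Big(\frac E\mu+\frac E{K^{1/3}}\Big)\lesssim\eta^{1/2}.
$$

*(b) Let $\mu\le\eta^{1/4}A$. Suppose that either $I$ is short, or $d\ge cr$ on the Fourier support of $\varphi$. Then*
$$\|u_\mu\varphi\|^2_{L^2(I)}\lessapprox Q^{-1}.$$

By (V1), (V3) and (2.4), the lemma also holds for $w\in V^2(I)$ in place of $\varphi$, with the factor $\|w\|_{V^2(I)}^2$ on the right.

For $K\ge A^2$ write $u_K=g_K+b_K$, where
$$
g_K=\Pi_ru_K\ \text{ if }K\ge N/R,\qquad g_K=u_K\ \text{ if }K<N/R .
$$
The frequencies of $b_K$ lie in $O(Q^3)$ tubes of radius $r$.

**Proposition 3.2.** *Assume (2.3) and (3.1).*

*(i) Let $K\ge A^2$. Then $J$ can be partitioned into $O(R+\gamma_K^{-1})$ intervals on which $\|u_K\|_{V^2}\lesssim a_K$. It can also be partitioned into $O(\gamma_K^{-1})$ intervals on which $\|g_K\|_{V^2}\lesssim a_K$.*

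*(ii) Let $K\gtrsim N$, and let $w$ be a spatial translate of $u_K$ or of $g_K$. Then*
$$
\|u_\mu w\|_{L^2(J)}^2\lessapprox Ra_K^2\qquad\text{if }\mu\le N, \tag{3.4}
$$
$$
\|u_\mu w\|_{L^2(J)}^2\lessapprox a_K^2\qquad\text{if }r\le\mu\le N, \tag{3.5}
$$
$$
\|u_\mu w\|_{L^2(J)}^2\lesssim\mu^\varepsilon(N/\mu)^{2s-1}a_K^2\qquad\text{if }\mu>N. \tag{3.6}
$$
*For translates of $g_K$, (3.5) holds for all $\mu\le N$.*

**Proof.** *Short intervals.* Let $K\ge A^2$, and let $I$ be short with $|I|\le\gamma_K/(cA)$. Put
$$
Y_L=\sup_{L'\ge L}a_{L'}^{-1}\|u_{L'}\|_{V^2(I)} .
$$
We claim that $Y_K\lesssim1$. Assume first that $Y_N\le Q$.

Let $w$ have dyadic frequency $\gtrsim K$. Use Lemma 3.1 for $\mu\le N$. For $\mu>N$ use (2.2) and
$$
\mu a_\mu^2=\frac EN\Big(\frac N\mu\Big)^{2s-1}. \tag{3.7}
$$
This gives
$$
\sum_\mu\|u_\mu w\|_{L^2(I)}\lessapprox Q^{-1/2}\|w\|_{V^2(I)}. \tag{3.8}
$$

Apply (V2) to $u_L$ with $L\gtrsim K$. Expand $F(u)$ into products of dyadic pieces with frequencies $K_1\ge K_2\ge K_3$. Only $K_1\ge L/8$ contributes. Tested against $\varphi$ of frequency $L$, each product is at most
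$$\|u_{K_1}u_{K_2}\|_{L^2(I)}\|u_{K_3}\varphi\|_{L^2(I)}.$$
Two applications of (3.8) give
$$
Y_L\le C+Q^{-1/2}Y_{L/8}.
$$
We also have $Y_1\lesssim N^C$, by Duhamel's formula and $\|P_LF(u)\|_2\lesssim L^{3/2}\|u\|_3^3$ for $L\le N$. Since $Q$ is a fixed positive power of $N$, a number of iterations depending only on $s$ gives $Y_K\lesssim1$.

For $K=N$ this improves the assumption $Y_N\le Q$. As $u$ is smooth, $Y_N$ depends continuously on the right endpoint of $I$, and it is $O(1)$ when $I$ is a point. So the assumption holds on every short interval, and the claim follows.

The claim gives the first assertion of (i), and the second one when $K<N/R$. Summing over $O(R)$ short intervals gives (3.4) from Lemma 3.1. It gives (3.6) from (2.2), (3.7) and $RE/N\le1$.

*Long intervals.* Let $K\ge N/R$, and let $I\subset J$ be any interval with $|I|\le\gamma_K/A$. It is a union of $O(R)$ short intervals. For $L\gtrsim K$ we have
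$$
R\Big(\frac E{r^2}+\frac EL+\frac EN\Big)+|I|\Big(\frac Er+\frac E{L^{1/3}}\Big)\lesssim\eta .
$$
Apply Lemma 3.1(a), (2.2) and the claim on each of these short intervals, and sum. We obtain
$$
\sum_{\mu\ge cr}\|u_\mu u_L\|_{L^2(I)}\lessapprox\eta^{1/2}a_L , \tag{3.9}
$$
and the same bound for translates of $u_L$.

Moreover, (3.8) holds on $I$ whenever $d\ge cr$ on the Fourier support of $w$. For $\mu\le N$ this is Lemma 3.1. For $\mu>N$ we again sum (2.2) over short intervals.

For bounded $\ell\ge0$ put
$$
Z_\ell=\sup_{L\ge8^{-\ell}K}a_L^{-1}\|\Pi_{2^{-\ell}r}u_L\|_{V^2(I)} .
$$
The claim gives $Z_\ell\lesssim R$. Apply (V2) to $\Pi_\varrho u_L$ with $\varrho=2^{-\ell}r$, and expand as before. The test function has $d\ge\varrho$ on its Fourier support, so (3.8) applies to it.

If $K_2\ge\varrho/10$, we estimate $u_{K_1}u_{K_2}$ by (3.9). Otherwise the frequency of $u_{K_1}$ is, up to sign, within $\varrho/2$ of that of the test function. We may then replace $u_{K_1}$ by $\Pi_{\varrho/2}u_{K_1}$ and use (3.8). Hence
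$$
Z_\ell\le C+Q^{-1/2}Z_{\ell+1}.
$$
A bounded number of iterations gives $Z_0\lesssim1$, which completes (i). Now (3.5) follows from (3.9) for $u_K$, and from (3.8) for $g_K$. $\square$

## 4 Morawetz estimate for the low frequency part

**Proposition 4.1.** *If (2.3) holds, then $\mathcal M(J)\lesssim E^{1/2}$. In particular (3.1) holds.*

**Proof.** Fix $e\in S^2$. Choose an even function $\zeta_1\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. Choose a radial $\zeta_2\in C_c^\infty(\mathbb R^2)$ with $\zeta_2\ge0$, $\hat\zeta_2\ge0$, and $\hat\zeta_2\ge1$ on the unit disc.

Let $H$ be the periodization of $|x\cdot e|\,\zeta_1(x\cdot e)\zeta_2(x_\perp)$. Then $\nabla H$ is bounded and
$$
\partial_k\partial_lH=e_ke_l\,\nu+O_{L^\infty}(1).
$$
Here $\nu$ is the periodization of $2\zeta_2(x_\perp)\delta_0(x\cdot e)$. It is an even nonnegative measure, and its Fourier coefficients are a positive multiple of $\hat\zeta_2(k_\perp)$.

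Let
$$\mathcal V(t)=\iint\nabla H(x-y)\cdot j(x)\rho(y)\,dx\,dy.$$
Then $|\mathcal V|\lesssim E^{1/2}$, and (2.6) gives
$$
\begin{aligned}
\mathcal V'={}&2\iint\partial_k\partial_lH(x-y)\big[\operatorname{Re}(\partial_k\bar v\partial_lv)(x)\rho(y)-j_k(x)j_l(y)\big]\\
&+\frac12\iint\partial_k\partial_lH(x-y)\,\partial_k\rho(x)\partial_l\rho(y)+\frac12\iint\Delta H(x-y)\rho(x)^2\rho(y)+\mathrm{Err},
\end{aligned}
$$
where $\mathrm{Err}$ collects the terms containing $G$.

The bounded part of the Hessian contributes $O(E)$, by (2.3). The contribution of $\nu$ to the third integral is nonnegative. So is its contribution to the first, because
$$
2|e\cdot j(x)|\,|e\cdot j(y)|\le|\partial_ev(x)|^2\rho(y)+|\partial_ev(y)|^2\rho(x).
$$
Its contribution to the second integral is a positive multiple of $\sum_k\hat\zeta_2(k_\perp)(k\cdot e)^2|\hat\rho(k)|^2$.

Put $X=\nabla H*\rho$. Then $\|X\|_\infty\lesssim1$, and the trace inequality gives
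$$\|\operatorname{div}X\|_\infty\lesssim\|v\|_2\|v\|_{H^1}\lesssim E^{1/2}.$$
After integrating by parts in the term containing $\nabla G$,
$$
|\mathrm{Err}|\lesssim\big(\|X\|_\infty\|\nabla v\|_2+\|\operatorname{div}X\|_\infty\|v\|_2+\|j\|_1\|v\|_2\big)\|G\|_2\lesssim E^{1/2}\|G\|_2 .
$$
Since $E|J|\le E^{1/2}$, integration in time gives
$$
\mathcal M(J)\lesssim E^{1/2}\big(1+\|G\|_{L^1_tL^2_x(J)}\big). \tag{4.1}
$$

Suppose that (3.1) holds. Expand $G$ into products with frequencies $K_1\ge K_2\ge K_3$. The terms with $K_1\ll N$ cancel. Each remaining term has frequencies $\lesssim N$ and is an average of products of translates of the three pieces.

If $K_3\le N$, put the third factor in $L^\infty$. If $K_3>N$, put it in $L^2$ and apply Bernstein's inequality to the product. In either case the $L^1_tL^2_x$ norm of the term is
$$
\lesssim|J|^{1/2}\big(E\min\{K_3,N\}\big)^{1/2}\sup_y\|u_{K_1}(\cdot+y)u_{K_2}\|_{L^2(J)} .
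$$
Use (3.4) and $Rr\le N$ when $K_2\le r$, and use (3.5), (3.6) otherwise. Summing,
$$
\|G\|_{L^1_tL^2_x(J)}\lessapprox A^{-1/2}(EN)^{1/2}a_N=\eta .
$$
By (4.1), the bound (3.1) thus implies $\mathcal M(J)\lesssim E^{1/2}$. Continuity in the right endpoint of $J$ completes the proof. $\square$

## 5 Energy estimate

For a symbol $\sigma$ let
$$
\Lambda(\sigma;w_1,w_2,w_3,w_4)=\sum_{\xi_1-\xi_2+\xi_3-\xi_4=0}\sigma\,\hat w_1(\xi_1)\overline{\hat w_2(\xi_2)}\hat w_3(\xi_3)\overline{\hat w_4(\xi_4)},
$$
normalized so that $\sigma=1$ gives $\int w_1\bar w_2w_3\bar w_4$. We write $\Lambda(\sigma)$ when all four entries are $u$.

Define $f$ by $f(|\xi|^2)=m(\xi)^2|\xi|^2$. With $p_i=|\xi_i|^2$, put
$$
\Omega=p_1-p_2+p_3-p_4,\qquad\bar p=\frac12\sum_ip_i,\qquad
\sigma=f'(\bar p)\Big(1-\frac{\Omega^2}{4\bar p^2}\Big)+\frac{f(\bar p)}{\bar p}\,\frac{\Omega^2}{4\bar p^2}.
$$
Then $\sigma=1$ for $\bar p\le N^2$. Where $\bar p\sim K^2\gtrsim N^2$ we have $|\partial^\alpha\sigma|\lesssim m_K^2K^{-|\alpha|}$.

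Say that a symbol has *mass* $B$ if it is the Fourier transform of a measure of total variation $O(B)$. The corresponding form is then bounded by $O(B)$ times the supremum, over translations of the factors, of the integral of their product. The dyadic pieces of $\sigma$ have mass $m_K^2$, so $\sigma$ has mass $1$.

The modified energy is the real quantity
$$
\mathcal E(u)=\tfrac12\|\nabla m(D)u\|_2^2+\tfrac14\Lambda(\sigma).
$$
The symbol $\sigma-\prod_i\chi(\xi_i/N)$ vanishes unless the two largest frequencies are comparable to some $K\gtrsim N$. Put these two factors in $L^2$ and the other two in $L^\infty$. This gives
$$
\big|\Lambda(\sigma)-\|v\|_4^4\big|\lesssim\sum_{K\gtrsim N}\frac{\|m(D)u\|_{H^1}^4}{Km_K^2}\lesssim\frac{\|m(D)u\|_{H^1}^4}N. \tag{5.1}
$$

**Proposition 5.1.** *If (2.3) holds on $J=[t_0,t_1]$, then*
$$|\mathcal E(u(t_1))-\mathcal E(u(t_0))|\le\eta^{1/3}E/A.$$

**Proof.** The equation and the symmetries of $\sigma$ give
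$$
\frac{d\mathcal E}{dt}=\frac i4\Lambda(\Psi)+\operatorname{Im}\Lambda(\sigma;F(u),u,u,u),
$$
where
$$\Psi=f(p_1)-f(p_2)+f(p_3)-f(p_4)-\Omega\sigma .$$

Decompose every factor dyadically, and list the frequencies as $N_1\ge N_2\ge\cdots$. The terms with $N_1\ll N$ contribute nothing. Indeed $\Psi=0$ there, and the sextic terms add up to the imaginary part of $\int|P_{\le cN}u|^6$. So we may assume $N_1\sim N_2\gtrsim N$.

Within this proof we write $u_i,g_i,b_i,a_i,m_i,\gamma_i$ for the objects at frequency $N_i$, and we suppress translations. With $y=N/N_1\lesssim1$ we have
$$a_1^2\sim EN^{-2}y^{2s}.$$
We show that each dyadic term, integrated over $J$, is
$$
\lesssim N_1^\varepsilon\,y^{\kappa}\,\big(Q^3\eta^{1/2}+R^{-2}\big)\frac EA,\qquad\kappa=\min\{2s-1,\,6s-4\}>0. \tag{5.2}
$$
This is summable. It proves the proposition, since $Q^3\eta^{1/2}=\eta^{0.47}$, $R^{-2}=N^{-2/9}$ and $\delta/3<2/9$.

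**(i) The quartic symbol.** We claim that $\Psi$ has mass $(m_3N_3)^2$ on each dyadic region.

This is clear for the two terms $\pm f(p_i)$ that belong to the small frequencies. Call the rest $\Psi_0$. Regard it as a function of one large frequency and the two small frequencies $\zeta,\zeta'$. It satisfies
$$|\partial^\alpha\Psi_0|\lesssim m_1^2N_1^{2-|\alpha|},$$
which proves the claim if $N_3\sim N_1$.

Let $N_3\ll N_1$, and let $p,p'$ be the squared lengths of the two large frequencies. We compute modulo terms vanishing to second order at $\zeta=\zeta'=0$. Then $\bar p\equiv(p+p')/2$, and $p-p'$ vanishes to first order.

- If $p,p'$ have opposite signs in $\Omega$, then $\Omega\sigma\equiv\pm(p-p')f'(\bar p)\equiv\pm(f(p)-f(p'))$.
- If they have the same sign, then $\Omega\equiv\pm2\bar p$, so $\Omega\sigma\equiv\pm2f(\bar p)\equiv\pm(f(p)+f(p'))$.

In both cases $\Psi_0\equiv0$. By Taylor's formula $\Psi_0$ has mass $m_1^2N_3^2\le m_3^2N_3^2$.

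It therefore suffices to estimate $(m_3N_3)^2T$, where $T=\int_J\int|u_1u_2u_3u_4|$.

**(ii) Quartic terms with $N_3\le A^2$.** By (3.4), $T\lessapprox Ra_1^2$. The contribution is
$$\lessapprox A^4REN^{-2}y^{2s}=R^{-2}y^{2s}E/A.$$

**(iii) Quartic terms with $N_3>A^2$.** We have
$$m_3N_3\lesssim N\gamma_3y^{-s},\qquad m_4^{-1}\lesssim y^{s-1},\qquad m_3N_3a_3=\eta^{1/2}A.$$
So (5.2) follows once we prove
$$
T\lesssim N_1^\varepsilon\,\frac{Q^3A}{\gamma_3m_4}\,a_1^2a_3 . \tag{5.3}
$$
Write
$$
u_1u_2u_3=(b_1u_3)u_2+(b_2u_3)g_1+(b_3g_1)g_2+g_1g_2g_3 .
$$

By Proposition 3.2(i) and Lemma 2.2(b), each pair in parentheses has $L^2(J)$ norm
$$\lesssim N_1^\varepsilon Q^3r^{1/2}(R+\gamma_3^{-1})^{1/2}a_1a_3.$$
By (3.4) and (3.6), the product of the remaining factor with $u_4$ has $L^2(J)$ norm $\lesssim N_1^\varepsilon R^{1/2}a_1$. Since $Rr^{1/2}=A$, the first three terms satisfy (5.3).

For the last term, Hölder's inequality, (2.1) and Proposition 3.2(i) give
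$$
\begin{aligned}
\int_J\!\int|g_1g_2g_3u_4|&\le\|u_4\|_{L^\infty}^{1/2}\|u_4g_1\|_{L^2}^{1/2}\|g_1\|_{L^{10/3}}^{1/2}\|g_2\|_{L^{10/3}}\|g_3\|_{L^{10/3}}\\
&\lesssim N_1^\varepsilon\gamma_3^{-3/10}\,B^{1/4}a_1^2a_3,
\end{aligned}
$$
where
$$B=\|u_4\|_{L^\infty(J)}^2\,\|u_4g_1\|_{L^2(J)}^2\,a_1^{-2}.$$

If $N_4\le A^2$, then (2.4) and the last assertion of Proposition 3.2 give $B\lessapprox EN_4\le A^4$.

If $N_4>A^2$, split $u_4=g_4+b_4$. Use (2.2) on $O(\gamma_4^{-1})$ intervals for $g_4$. Use Lemma 2.2(b) on $O(R)$ intervals for $b_4$, which vanishes unless $\gamma_4^{-1}\le R$. This gives
$$
\|u_4g_1\|_{L^2(J)}^2\lesssim N_1^\varepsilon\Big[\gamma_4^{-1}\Big(1+\frac{N_4^2}{N_1}\Big)+Q^6Rr\Big]a_4^2a_1^2\lesssim N_1^\varepsilon Q^6N_4a_4^2a_1^2 .
$$
Hence $B\lesssim N_1^\varepsilon Q^6N_4^4a_4^4\le N_1^\varepsilon Q^6A^4m_4^{-4}$. In both cases (5.3) follows.

**(iv) Sextic terms.** Since $\sigma$ has mass $1$, each term is bounded by a constant times
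$$
\|u_1u_3\|_{L^2(J)}\|u_2u_4\|_{L^2(J)}\|u_5\|_{L^\infty(J)}\|u_6\|_{L^\infty(J)} .
$$
If $N_4\le r$, this is $\lesssim N_1^\varepsilon Ra_1^2Er\le N_1^\varepsilon a_1^2EN$. If $N_4>r$, then by (3.5), (3.6) and (2.4) it is
$$
\lesssim N_1^\varepsilon a_1^2\min\{1,N/N_4\}^{2s-1}\frac{EN_4}{m_4^2}\lesssim N_1^\varepsilon a_1^2EN\,y^{4s-4}.
$$
Both bounds are $\lesssim N_1^\varepsilon y^{6s-4}E^2/N=N_1^\varepsilon y^{6s-4}\eta E/A$. This proves (5.2). $\square$

## 6 Proof of Theorem 1.1

First let $u_0$ be smooth, so that $u$ is smooth and global. At time $0$,
$$
\|m(D)u_0\|_{H^1}^2\lesssim E\|u_0\|_{H^s}^2,\qquad\|v(0)\|_4^4\le\|v(0)\|_3^2\|v(0)\|_6^2\lesssim E\|u_0\|_{H^s}^4 .
$$
By (5.1) there is $M_0\ge1$, depending only on $s$ and $\|u_0\|_{H^s}$, such that $\|u_0\|_2\le M_0$ and
$$
\mathcal E(u_0)\le M_0E,\qquad\|\nabla m(D)u_0\|_2^2+\|v(0)\|_4^4\le M_0E .
$$

Take $M=8(M_0+3)$, and then take $N$ large. Mass is conserved. Suppose that the last inequality in (2.3) holds on $[0,T]$, where $T\le\eta^{-1/3}$. Divide $[0,T]$ into at most $AT+1$ intervals of length at most $1/A$. Proposition 5.1 gives $\mathcal E(u(t))\le(M_0+2)E$ on $[0,T]$.

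Since $E^2/N=o(E)$, (5.1) now gives
$$
\|\nabla m(D)u(t)\|_2^2+\|v(t)\|_4^4\le4(M_0+3)E=\tfrac12ME .
$$
By continuity this bound holds for $0\le t\le\eta^{-1/3}=N^{\delta/3}$. For these times,
$$
\|u(t)\|_{H^s}\lesssim\|m(D)u(t)\|_{H^1}\lesssim N^{1-s}.
$$
Choose $N$ comparable to a large multiple of $(1+t)^{3/\delta}$. Since $3(1-s)/\delta=9(1-s)/(6s-4)$, we obtain the stated bound. Negative times follow by time reversal.

For general $u_0\in H^s$, approximate by smooth data in $H^s$. The bound just proved is uniform along the approximation. The local lifespan depends only on the $H^s$ norm, and the local flow is continuous. Hence the approximations converge in $C([-T,T];H^s)$ for every $T$. The limit extends the local solution and satisfies the same bound. $\square$

## 7 Proof of Lemma 3.1

For a finite set $S\subset\mathbb Z^3$ and $T\lesssim1$, let $\mathcal K(S,T)$ be the best constant in
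$$
\int_0^T\|\varphi(t)\|_\infty^2\,dt\le\mathcal K(S,T)\|\varphi_0\|_2^2
$$
for free waves with frequencies in $S$. It is unchanged when the time interval is translated, or when $S$ is translated by a lattice vector.

We use the following classical fact. If a centrally symmetric convex body contains a spanning set of points of a lattice, then the number of its lattice points is $O(\text{volume}/\text{covolume})$.

**Lemma 7.1.** *We always have $\mathcal K(S,T)\lesssim T\,\#S$. Suppose in addition that $S\subset\{|k|\lesssim\lambda\}$, with $\lambda\ge1$.*

*(a) If $|k\cdot\omega|\lesssim h$ on $S$, where $|\omega|=1$ and $h\ge1$, then*
$$\mathcal K(S,T)\lesssim\log(2\lambda)\big(h+T\min\{h\lambda,\lambda^{3/2}\}\big).$$

*(b) If $S\subset n^\perp$ for a primitive vector $n\in\mathbb Z^3$, then*
$$\mathcal K(S,T)\lesssim\log(2\lambda)\big(|n|^{-1}+T\lambda\big).$$

**Proof.** The first bound is Cauchy–Schwarz. If $\beta\ge0$ and $\beta\ge1$ on $S$, then the $TT^*$ argument gives
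$$
\mathcal K(S,T)\lesssim\int_{|t|\le T}\|\Gamma(t)\|_\infty dt,\qquad\Gamma(t,x)=\sum_k\beta(k)e^{i(k\cdot x-t|k|^2)} .
$$

(a) We may assume $h\le\lambda$. Take $\beta(k)=\beta_1(k_\perp/\lambda)\beta_2(k\cdot\omega/h)$, with smooth cutoffs $\beta_1,\beta_2$. The corresponding kernel on $\mathbb R^3$ is a product of a two-dimensional and a one-dimensional kernel. For $|t|\le2\pi/\lambda$ it is
$$\lesssim h\min\{\lambda^2,|t|^{-1}\}(1+|x|)^{-4}.$$
By Poisson summation,
$$
\int_{|t|\le2\pi/\lambda}\|\Gamma(t)\|_\infty dt\lesssim h\log(2\lambda).
$$
Subdividing $[0,T]$ gives $\mathcal K\lesssim h\log(2\lambda)(1+T\lambda)$.

For the other bound, let $\Theta$ be the kernel defined by a product cutoff at scale $\lambda$ which equals $1$ on the support of $\beta$. The multiplier $\beta$ has a kernel bounded in $L^1$, so $\|\Gamma(t)\|_\infty\lesssim\|\Theta(t)\|_\infty$. Weyl's estimate [1, Lemma 3.18] states that
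$$
\|\Theta(t)\|_\infty\lesssim\lambda^3q^{-3/2}\Big(1+\lambda\Big|\frac t{2\pi}-\frac aq\Big|^{1/2}\Big)^{-3}
$$
whenever $1\le q\le\lambda$, $(a,q)=1$ and $|\frac t{2\pi}-\frac aq|\le\frac1{q\lambda}$. Such a fraction exists for every $t$. For $2\pi/\lambda<|t|\le T$ it satisfies $0<|a|\lesssim qT$. These times therefore contribute
$$\lesssim\sum_{q\le\lambda}qT\cdot\lambda q^{-3/2}\lesssim T\lambda^{3/2}.$$

(b) The lattice $\mathbb Z^3\cap n^\perp$ has covolume $|n|$. If $|n|>\lambda$, then $\#S\lesssim\lambda+\lambda^2/|n|\lesssim\lambda$, and the first bound suffices.

Let $|n|\le\lambda$, and take $\beta$ to be a smooth cutoff at scale $\lambda$ on the plane $n^\perp$. The dual lattice is obtained by rotating through a right angle and dividing by $|n|$, so it is $|n|^{-1}$-separated. For $|t|\le(\lambda|n|)^{-1}$ the Euclidean kernel on the plane is
$$\lesssim\min\{\lambda^2,|t|^{-1}\}(1+|n||x|)^{-4}.$$
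Poisson summation gives $\|\Gamma(t)\|_\infty\lesssim|n|^{-1}\min\{\lambda^2,|t|^{-1}\}$ for these $t$. Subdividing $[0,T]$ gives $\mathcal K\lesssim|n|^{-1}\log(2\lambda)(1+T\lambda|n|)$. $\square$

**Decomposition of a weight.** Let $W$ have spatial frequencies $\lesssim\lambda$, where $\lambda\le N$. Suppose that on $I$
$$
\|W(t)\|_1\le\alpha_0,\qquad\|\partial_tW(t)\|_1\le\alpha_1 .
$$
Given $L_0\gtrsim\lambda^2$, take a Littlewood–Paley decomposition in time,
$$1_IW=W_{\le L_0}+\sum_{L>L_0}W_L.$$
The derivative $\partial_t(1_IW)$ consists of $1_I\partial_tW$ and two point masses. With $\vartheta_L(t)=(1+L\operatorname{dist}(t,I))^{-2}$, we therefore have
$$
\|W_{\le L_0}(t)\|_1\lesssim\alpha_0\vartheta_{L_0}(t),\qquad
\|W_L(t)\|_1\lesssim\frac{\alpha_1}L\vartheta_L(t)+\alpha_0\sum_{t'\in\partial I}(1+L|t-t'|)^{-2}.
$$

For a given $L\ge L_0$, partition the Fourier support of $\varphi$ into *cells* $S$. In each cell, $\xi$ lies in a cube of side $\lambda$ and $|\xi|^2$ lies in an interval of length $L$. Let $\varphi_S$ be the corresponding part of $\varphi$.

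In the integral of $W_L|\varphi|^2$ over $\mathbb R\times\mathbb T^3$, two frequencies $\xi,\xi'$ interact only if
$$|\xi-\xi'|\lesssim\lambda\quad\text{and}\quad\big||\xi|^2-|\xi'|^2\big|\lesssim L.$$
The same holds for $W_{\le L_0}$ with $L=L_0$. Thus each cell $S$ interacts with $O(1)$ cells $S'$. By Cauchy–Schwarz, it suffices to bound the contribution of one such pair, with $\varphi_S$ and $\varphi_{S'}$ normalized in $L^2$.

Fix $\xi_0\in S$. Then $S-\xi_0$, $S'-\xi_0$ and $S-S'$ are contained in
$$
\mathcal B=\{k\in\mathbb Z^3:\ |k|\le C\lambda,\ |k\cdot\xi_0|\le CL\}. \tag{7.1}
$$
This set lies in a slab of thickness $O(h_L)$, where $h_L=1+L/K$, and $\#\mathcal B\lesssim\lambda^2h_L$. We obtain
$$
\Big|\iint W_{\le L_0}\varphi_S\bar\varphi_{S'}\Big|\lesssim\alpha_0\,\mathcal K\big(\mathcal B,|I|+L_0^{-1}\big), \tag{7.2}
$$
$$
\Big|\iint W_L\varphi_S\bar\varphi_{S'}\Big|\lesssim\frac{\alpha_1}L\,\mathcal K\big(\mathcal B,|I|+L^{-1}\big)+\frac{\alpha_0\lambda^2h_L}L. \tag{7.3}
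$$
The pieces with $L\gg\lambda K$ contribute nothing. In particular only $O(\log N)$ values $L\ge K$ occur, while $h_L\sim1$ for $L\le K$.

**Proof of Lemma 3.1(a).** Take $W=|u_\mu|^2$, $\lambda=\mu$ and $L_0=\mu^2$. Then $\alpha_0\lesssim E/\mu^2$.

We have $|F(u)|\lesssim|v|^3+|u-v|^3$ and $\|u_\mu\|_4\lesssim E^{1/4}$. So the equation and (2.4) give
$$
\alpha_1\lesssim\mu^2\|u_\mu\|_2^2+\|u_\mu\|_4\|v\|_4^3+\|u_\mu\|_\infty\|u-v\|_3^3\lesssim E .
$$
By (7.2), (7.3) and Lemma 7.1(a), the piece with time frequency $L\ge\mu^2$ contributes
$$
\lessapprox\frac EL\Big(h_L+|I|\min\{h_L\mu,\mu^{3/2}\}\Big).
$$
The sum over $L\le K$ is $\lessapprox E\mu^{-2}+|I|E\mu^{-1}$. Each $L\ge K$ contributes
$$
\lessapprox\frac EK+|I|E\min\Big\{\frac\mu K,\ \mu^{-1/2}\Big\}\le\frac EK+\frac{|I|E}{K^{1/3}} .
$$
This proves the first inequality of (a). The second follows from $\mu\ge\eta^{1/4}A$, $K\gtrsim A^2$ and $|I|\lesssim\gamma_K/A$. $\square$

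**Proof of Lemma 3.1(b).** Fix an integrable function $\Phi\gtrsim(1+|x|)^{-4}$ on $\mathbb R^3$ with compactly supported Fourier transform, and put $\Phi_\mu=\mu^3\Phi(\mu\,\cdot)$. Since $u_\mu=P_\mu v$, Cauchy–Schwarz gives
$$
|u_\mu|^2\lesssim\Phi_\mu*\rho=\sum_{\lambda\lesssim\mu}\Phi_\mu*P_\lambda\rho .
$$
The hypotheses on $\varphi$ are translation invariant. It therefore suffices to show that
$$
\Big|\int_I\!\int P_\lambda\rho\,|\varphi|^2\Big|\lessapprox Q^{-1}\qquad\text{for }\lambda\lesssim\eta^{1/4}A .
$$

Take $W=P_\lambda\rho$ and $L_0=\lambda A$. By (2.5) and (2.6), $\alpha_0\lesssim1$ and $\alpha_1\lesssim\lambda E^{1/2}$. Since $\lambda(|I|+L^{-1})\lesssim1$, (7.3) and Lemma 7.1(a) bound the sum over $L>L_0$ by
$$
\lessapprox(\lambda E^{1/2}+\lambda^2)\Big(\frac1{\lambda A}+\frac1K\Big)\lesssim\eta^{1/4}.
$$

It remains to estimate the left side of (7.2), which we call $X$. Here
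$$
\mathcal B=\{k\in\mathbb Z^3:\ |k|\le C\lambda,\ |k\cdot\xi_0|\le C\lambda A\},\qquad T:=|I|+\frac1{\lambda A}\lesssim\frac1A .
$$

*Case 1: $\mathcal B$ spans $\mathbb R^3$.* Then $\#\mathcal B\lesssim\lambda^3A/K$. Since $|I|\lesssim K/A^4$,
$$
X\lesssim T\,\#\mathcal B\lesssim\frac{\lambda^3}{A^3}+\frac{\lambda^2}K\lesssim\eta^{1/2}.
$$

*Case 2: $\mathcal B\subset n^\perp$ for a primitive $n$ with $|n|>Q$.* Lemma 7.1(b) gives
$$X\lessapprox Q^{-1}+\lambda/A\lesssim Q^{-1}.$$

*Case 3: $\mathcal B\subset n^\perp$ for a primitive $n$ with $|n|\le Q$.* The component of $\xi_0$ in the plane $n^\perp$ has length $\operatorname{dist}(\xi_0,\mathbb Rn)$. Hence $\mathcal B$ lies in a planar rectangle with sides $O(\lambda)$ and $O(\lambda\theta)$, where
$$
\theta=\min\{1,\ A/\operatorname{dist}(\xi_0,\mathbb Rn)\}.
$$
If $d(\xi_0)\ge cr$, then $\theta\lesssim1/R$. If $I$ is short, then $|I|\le1/(AR)$. In both situations $|I|\theta\lesssim A^{-4/3}$, so
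$$
X\lesssim T\lambda(1+\lambda\theta)\lesssim\frac\lambda A+\frac{\lambda^2}{A^{4/3}} .
$$
This is $\lesssim\eta^{1/4}$ when $\lambda\le\eta^{1/4}A^{2/3}$.

Finally let $\lambda>\eta^{1/4}A^{2/3}$, so that in particular $\lambda$ is large. Only the spatial frequencies of $W$ in $\mathcal B$ contribute to $X$. The function $W_{\le L_0}$ is an average of time translates of $1_IW$. Both $\varphi_S$ and $\varphi_{S'}$ have their frequencies in a plane. So Hölder's inequality and Lemma 2.2(a) give
$$
X^2\lessapprox\int_I\sum_{k\in\mathcal B,\ |k|\sim\lambda}|\hat\rho(t,k)|^2dt .
$$
Apply (3.2) if $d(\xi_0)\ge cr$, and (3.3) if $I$ is short. In either case
$$
X^2\lessapprox Q^4E^{1/2}\Big(\frac1{\lambda^2}+\frac1{R\lambda}\Big)\le Q^4\big(R^{-1}+\eta^{1/4}\big)\lesssim Q^{-2}.
$$
This completes the proof of Lemma 3.1, and with it the proof of Theorem 1.1. $\square$
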